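# SHARP BOUND STATE COUNTS AND EMBEDDED STATES IN BENT QUANTUM WIRES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the wave equation in a curved two-dimensional tube of unit width, with no assumption that the curvature is small or smooth. If the curvature has a single hump and the total bending angle is $\theta$, we prove that there are at most $\lceil\theta/\pi\rceil$ bound states. For a symmetric bend there are at most $2\lceil\theta/2\pi\rceil-1$. Both bounds are attained at every angle. For circular bends we locate all the critical angles to within an explicit error. At small curvature we derive the widths of the resonances below the second threshold and establish exact zeros of transmission. We also prove that circular bends of any curvature with positive inner radius have bound states in the continuum at suitable angles.

## I. Introduction

A particle in a bent tube of constant width has a bound state below the continuum. Exner and Šeba proved this for thin tubes [1], and Goldstone and Jaffe removed the restriction on the width [2]. Much less is known about how many such states there are, or about the quasibound states below the higher thresholds.

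Lin and Jaffe [3], following Sols and Macucci [4], examined both questions for a circular arc joining two straight leads. They computed the angle at which a second bound state appears, and used a one-channel approximation to explain why it tends to $2\pi$ at small curvature. They also attributed the dip in transmission below the second threshold to a nearby pole. Olendski and Mikhailovska later found by mode matching that this resonance turns into a true bound state at special radii and angles [5]. Horvat and Prosen developed the numerical method further [6].

The rigorous results are more limited. Duclos and Exner bounded the number of bound states in thin, smooth tubes [7], and there are estimates of the ground state energy at finite width [8,9]. The closest result to ours is due to Pankrashkin, who proved that a circular bend with zero inner radius and angle less than $\pi$ has only one bound state [10]. Resonance widths have exponentially small upper bounds when the curvature is analytic [11], a hypothesis that excludes circular bends. Exact transmission zeros [12] and embedded states [13] have been established in other geometries.

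In this paper the tube has unit width and $E=k^2$. Its center line has arc length $s$ and signed curvature $c(s)$. We assume only that $c$ is measurable, tends to zero at infinity, and satisfies

$$|c|\le2,\qquad 0<\theta\equiv\int|c|\,ds<\infty .$$

At $|c|=2$ the inner wall has zero radius, so every possible curvature is allowed. The outer wall curvature used in Ref. [3] is $\kappa=2c/(2+c)$. As in that paper, the tube may pass over itself.

We call an interval a *hump* if $|c|$ is first nondecreasing and then nonincreasing on it, where either part may be absent. Our main result concerns the number $N$ of bound states below $\pi^2$. *If the line is divided into finitely many humps with angles $\theta_i$, then*

$$N\le\sum_i\lceil\theta_i/\pi\rceil. \tag{1}$$

*If $c\ge0$ is even in $s$ and forms a single hump, then*

$$N\le2\lceil\theta/2\pi\rceil-1. \tag{2}$$

*For any prescribed angles, each bound is attained by some tube.*

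A tube that turns in one direction without crossing itself has $\theta\le\pi$. If it has a single hump, it therefore has exactly one bound state. By eq. (2), the limiting angle $2\pi$ found by Lin and Jaffe is the sharp threshold for an excited state among all symmetric single-humped bends, whatever their shape or curvature.

In §II we compare the tube with a one-dimensional problem and set up exact matching conditions for circular bends. In §III we control the infinite sums over closed channels. In §IV we prove eqs. (1) and (2), refine them for circular bends, and derive the resonance widths, transmission zeros and embedded states.

## II. Theory

We first introduce the quadratic form of a general tube. We then treat bound states, and finally scattering by a circular bend.

### A. General formalism

Let $0<y<1$ be the transverse coordinate, and put

$$u=y-\tfrac12,\qquad h=1+cu,\qquad \chi_n=\sqrt2\sin n\pi y,\qquad I_p=\int_0^1\chi_1^2\,h^{-p}\,dy .$$

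We write $\langle v,w\rangle=\int_0^1vw\,dy$. The area element is $h\,ds\,dy$, and the energy measured from the first threshold is

$$Q[\psi]=\int ds\left\{\int_0^1\frac{\psi_s^2}{h}\,dy+A_{c(s)}[\psi]\right\},\qquad A_c[v]=\int_0^1h\,(v_y^2-\pi^2v^2)\,dy. \tag{3}$$

The *index* of a form is the largest dimension of a subspace on which it is negative definite. By the min-max principle, $N$ is the index of $Q$ on real, smooth functions of compact support. The trial functions used below can be approximated by such functions, even when $|c|=2$.

We have $A_0\ge0$. For $v$ vanishing at the walls, integration by parts gives

$$A_c(\chi_1,v)=-c\,\langle\chi_1',v\rangle, \tag{4}$$

$$A_c[v]=A_0[\sqrt h\,v]-\frac{c^2}{4}\int_0^1\frac{v^2}{h}\,dy. \tag{5}$$

In particular $A_c[\chi_1]=0$.

The function $v_0=-u\chi_1/2$ is orthogonal to $\chi_1$ and satisfies

$$-v_0''-\pi^2v_0=\chi_1',\qquad \langle\chi_1',v_0\rangle=\tfrac14 .$$

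By reflection symmetry, $A_c[v_0]=\frac14$ for every $c$. For functions $f(s)$ and $b(s)$ we thus have

$$Q[f\chi_1+bv_0]=\iint\frac{(f'\chi_1+b'v_0)^2}{h}\,dy\,ds+\int\left(\frac{b^2}{4}-\frac{cfb}{2}\right)ds. \tag{6}$$

Choose $b$ small with $\int cb>0$. Let $f=1$ on the support of $b$, and let $f$ fall off slowly outside it. Then $Q<0$, so $N\ge1$. This is the argument of Ref. [2].

### B. Bound state formalism

The usual effective potential $-c^2/4$ describes only thin tubes. A modified potential gives a lower bound for all tubes. *On any segment of the tube, with $f(s)=\langle\chi_1,\psi(s,\cdot)\rangle$,*

$$Q[\psi]\ \ge\ P[f]\equiv\int\left(f'^2-\frac{c^2}{\mu(c)}f^2\right)ds,\qquad \mu(c)=4-\tfrac34c^2. \tag{7}$$

For the kinetic term, note that $\int h\chi_1^2\,dy=1$. The Schwarz inequality then gives $f'^2\le\int\psi_s^2h^{-1}dy$.

For the transverse term, write $\psi=f\chi_1+v$ with $\langle\chi_1,v\rangle=0$, and put $\xi=\langle\chi_1',v\rangle$. By eq. (4),

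$$A_c[\psi]=-2cf\xi+A_c[v]. \tag{8}$$

Equation (7) follows by completing the square, provided that

$$A_c[v]\ge\mu(c)\,\xi^2. \tag{9}$$

We prove eq. (9) first at the largest curvature and then interpolate.

At $c=2$ we have $h=2y$, so $A_2$ is the radial form of the unit disk. On functions required to vanish only at $y=1$ it has index one, because the first two zeros of $J_0$ satisfy $j_{0,1}<\pi<j_{0,2}$. The function

$$w=\cos\pi y+\frac{J_0(\pi y)}{J_0(\pi)}$$

vanishes at $y=1$ and solves $-(yw')'-\pi^2yw=\pi\sin\pi y$. A primitive of $J_0(x)\sin x$ is $xJ_0(x)\sin x-xJ_1(x)\cos x$. Hence

$$A_2(w,\psi)=\sqrt2\,\pi f,\qquad A_2[w]=\frac{2\pi J_1(\pi)}{J_0(\pi)}<0,$$

where $J_0(\pi)=-0.3042\ldots$ and $J_1(\pi)=0.2846\ldots$ are tabulated values. Since the index is one, $A_2$ is nonnegative on the $A_2$-orthogonal complement of $w$. Therefore

$$A_2[\psi]\ge\frac{A_2(w,\psi)^2}{A_2[w]}=\frac{\pi J_0(\pi)}{J_1(\pi)}f^2\ge-4f^2 .$$

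Taking $f=\xi/2$ in eq. (8) gives $A_2[v]\ge\xi^2$. This is eq. (9) at $c=2$, and reflection in $y$ gives it at $c=-2$.

On the functions in $H_0^1(0,1)$ orthogonal to $\chi_1$, use $A_0$ as the inner product. Then $\xi=A_0(v_0,v)$. Also $A_c$ is represented by $1+cK$ with $K$ self-adjoint, and $\|K\|\le\frac12$ because $A_{\pm2}\ge0$ on this space.

Let $\rho$ be the spectral measure of $K$ in the vector $v_0$. Its total mass is $\frac14$. For $|c|<2$, the best constant $m(c)$ in eq. (9) obeys

$$\frac1{m(c)}=\int\frac{d\rho(t)}{1+ct}=\int\frac{d\rho(t)}{1-c^2t^2},$$

where the second equality holds because $m$ is even. Equivalently, $m$ is the minimum of $\int(1-c^2t^2)\phi^2d\rho$ subject to $\int\phi\,d\rho=1$. As a minimum of affine functions of $c^2$, it is concave in $c^2$.

We have $m(0)=4$. For $0<c<2$ we have $A_c\ge\frac c2A_2$, so $\liminf_{c\to2}m\ge1$. Concavity now gives $m\ge4-\frac34c^2$. This proves eqs. (9) and (7).

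The property of $P$ that we need is the following. *On a hump of angle at most $\pi$, with no conditions at the ends, $P$ has index at most one.*

We use a weighted inequality, which is a variational form of the argument of Calogero and Cohn [14]. If $W\ge0$ is nonincreasing, $f(0)=0$, and $\omega\Phi\le\pi/2$, then

$$\int_0^\Phi W\,(f_\varphi^2-\omega^2f^2)\,d\varphi\ge0. \tag{10}$$

When $W$ is the indicator of an initial interval, this is Wirtinger's inequality. A general $W$ is a positive superposition of such indicators.

Since $P$ depends only on $|c|$, take $c\ge0$. We may also take the hump to be bounded, since a two-dimensional negative subspace remains negative on a large bounded subinterval.

Suppose the index is at least two. The second Neumann eigenfunction then has an interior zero $s_1$, and $P$ is negative on its restriction to each side of $s_1$. After a reflection, the peak of the hump lies at or to the left of $s_1$. Put $c_1=c(s_1+)$. This is positive, since otherwise $P\ge0$ on the right.

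On each side, use the bending angle $\varphi$ measured from $s_1$ as the variable. Straight portions contribute nonnegatively, so

$$P\ge\int\left(c\,f_\varphi^2-\frac{c}{\mu(c)}f^2\right)d\varphi .$$

On the right, $c$ is nonincreasing and $\mu(c)\ge\mu(c_1)$. Equation (10) with $W=c$ shows that the angle on this side exceeds $\frac\pi2\sqrt{\mu(c_1)}$.

On the left, take $W=\min(c,c_1)$, which is nonincreasing away from $s_1$. We have $c\ge W$ and $c/\mu\le c\le2W/c_1$. Equation (10) shows that the angle on this side exceeds $\frac\pi2\sqrt{c_1/2}$.

With $x=c_1/2\in(0,1]$, the total angle therefore exceeds

$$\frac\pi2\left(\sqrt{4-3x^2}+\sqrt x\right)\ge\frac\pi2\big((2-x)+x\big)=\pi .$$

This contradiction proves the assertion.

### C. Formalism for scattering states

Now let $c\in(0,2)$ be constant on $|s|<\ell$ and zero outside, so that $\theta=2c\ell$. The modes of the bend satisfy

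$$-(hY_l')'-k^2hY_l=-q_l^2\,\frac{Y_l}{h},\qquad \int_0^1\frac{Y_lY_m}{h}\,dy=\delta_{lm}, \tag{11}$$

with $Y_l=0$ at the walls and $q_1^2>q_2^2>\cdots$. Each $q_l^2$ is analytic in $c$ and $k^2$, and $\partial q_l^2/\partial k^2=\int hY_l^2\,dy>0$.

At the thresholds, eq. (5) gives the exact solution

$$Y_n\propto h^{-1/2}\chi_n,\qquad q_n=c/2\qquad(k=n\pi). \tag{12}$$

These are the classical Bessel functions of order $\frac12$.

Since $c/h\le1/y$, eq. (5) and comparison with the disk show that $q_l$ can vanish only at $k\ge j_{0,l}$. Thus $q_2$ vanishes at some $k_*\in(\pi,2\pi)$. For $k_*<k<2\pi$, two modes propagate in the bend and one propagates in the leads. We put

$$\beta_l=\sqrt{-q_l^2}\quad(l\ge3),\qquad \gamma_n=\sqrt{n^2\pi^2-k^2}\quad(n\ge2),\qquad k_1=\sqrt{k^2-\pi^2}.$$

Consider a solution of parity $(-1)^\sigma$ in $s$, and let $g(y)=\psi(\ell,y)$. Its amplitudes in the lead and in the bend are

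$$g_n=\langle\chi_n,g\rangle,\qquad a_l=\langle Y_l/h,g\rangle .$$

The function $g$ belongs to the trace space $\mathcal H$, whose squared norm is $\sum n|g_n|^2$. Interpolation between $L^2$ and $H_0^1$ shows that $\sum(1+|q_l|)|a_l|^2$ is an equivalent squared norm.

Let $d_1,d_2$ and $p_1,p_2$ be the $s$-derivatives at the junction of the first two amplitudes in the lead and in the bend, respectively. Decay and parity fix the derivatives of all the others. Continuity of the normal derivative is then the condition

$$B(g,\tilde g)+\sum_{l=1}^2p_l\tilde a_l=\sum_{n=1}^2d_n\tilde g_n\qquad\text{for all }\tilde g\in\mathcal H, \tag{13}$$

where

$$B(g,\tilde g)=\sum_{n\ge3}\gamma_ng_n\tilde g_n+\sum_{l\ge3}\beta_l\tanh(\beta_l\ell)\,a_l\tilde a_l . \tag{14}$$

For odd parity, $\coth$ replaces $\tanh$. The remaining conditions are

$$d_2=-\gamma_2g_2,\qquad p_l\cos x_l+q_la_l\sin x_l=0,\qquad x_l=q_l\ell-\frac{\sigma\pi}2\quad(l=1,2). \tag{15}$$

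No channel has been discarded. A nonzero solution at real energy with $g_1=d_1=0$ is normalizable. We call it an *embedded state*.

### D. Small curvature form of the matching conditions

Let $c$ be small and $\ell\ge1$, and let $k^2$ be complex with $|k^2-4\pi^2|\le c^2$. *Each choice of $g_1,g_2,d_1,d_2$ determines a unique solution of eq. (13), and*

$$\begin{aligned}
a_1&=g_1+\epsilon g_2+O(c^2), & p_1&=d_1+O(c)\,d_2+O(c^2),\\
a_2&=g_2+O(c), & p_2&=d_2-\epsilon d_1+O(c^2),
\end{aligned}\qquad \epsilon=-\frac{8c}{9\pi^2}. \tag{16}$$

The errors are linear in the four data, with coefficients of the indicated size uniformly in $\ell$. These coefficients are analytic in $k^2$, continuous in $c$ and $\ell$, and real at real energy.

To derive this, write $g=g_1\chi_1+g_2\chi_2+v$, where $v$ lies in the subspace $U\subset\mathcal H$ orthogonal to $\chi_1$ and $\chi_2$. We show in §III.A that $B$ is analytic, uniformly bounded, and uniformly coercive on $U$.

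For $n=1,2$, the first sum in eq. (14) annihilates $\chi_n$, and the second annihilates $Y_n=\chi_n+O(c)$. Hence $B(\chi_n,\cdot)=O(c)$ and $B(\chi_n,\chi_m)=O(c^2)$ for $n,m\le2$. Also $\tilde a_1$ and $\tilde a_2$ are $O(c)$ on $U$.

Taking $\tilde g\in U$ in eq. (13) therefore determines $v$ as an $O(c)$ linear function of $g_1,g_2,p_1,p_2$. The definition of $a_l$, and eq. (13) with $\tilde g=\chi_1,\chi_2$, then give

$$a_l=\sum_{n\le2}M_{ln}g_n+O(c^2),\qquad d_n=\sum_{l\le2}M_{ln}p_l+O(c^2),\qquad M_{ln}=\langle Y_l/h,\chi_n\rangle .$$

The diagonal entries of $M$ are even in $c$, so they equal $1+O(c^2)$. The entry $M_{21}$ is $O(c)$. Multiplying eq. (11) for $Y_1$ by $\chi_2$ and integrating gives

$$q_1^2M_{12}=c\,\langle\chi_1,\chi_2'\rangle+O(c^2)=-\tfrac83c+O(c^2).$$

Since $q_1^2$ is also even in $c$, it equals $3\pi^2+O(c^2)$. Thus $M_{12}=\epsilon+O(c^2)$, and solving for $p_1,p_2$ yields eq. (16).

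## III. Convergence and Error Control

This section supplies two facts about the closed channel form $B$. Readers concerned only with eqs. (1) and (2) may go on to §IV.A.

### A. Uniform estimates at small curvature

Let $\Pi g=g-a_1Y_1-a_2Y_2$. The second sum in eq. (14) is the boundary form of the wave equation on $0<s<\ell$, restricted to functions with values in the range of $\Pi$. The boundary value at $s=\ell$ is $\Pi g$, and the parity condition is imposed at $s=0$.

For real $k\le2\pi$ this boundary problem is coercive, because $\beta_3>0$. The projection $\Pi$ depends analytically on $c$ and $k^2$. The Lax–Milgram lemma then shows that $B$ is continuous in its parameters as a bounded form on $\mathcal H$. The same holds with $\ell=\infty$.

In the range of §II.D, $\Pi$ differs by $O(c)$ from the projection off $\chi_1,\chi_2$, both in $L^2$ and in $H^1_0$. Every admissible function in the bend can therefore be written uniquely as $\Pi\phi$, with $\phi$ orthogonal to $\chi_1,\chi_2$ in each cross section.

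In terms of $\phi$, the energy is a form on a fixed $H^1$ space. It differs by $O(c)$ in norm from the coercive form at $c=0$, $k=2\pi$. This estimate, the coercivity constant, and the trace and extension constants are all independent of $\ell\ge1$.

A Neumann series now shows that the second sum in eq. (14) is analytic in $k^2$. It also shows that this sum lies within $O(c)$ of its bounded, nonnegative value at $c=0$, $k=2\pi$. The first sum is coercive on $U$ by inspection. This proves the properties used in §II.D.

### B. Convergence for long bends

Now fix any $c\in(0,2)$ and a compact interval $J\subset(k_*,2\pi)$. Take even parity, and impose $g_1=0$ and $d_2=-\gamma_2g_2$.

The form $B+\gamma_2g_2\tilde g_2$ is coercive on $\{g_1=0\}$. For any $p_1,p_2$, eq. (13) restricted to $\tilde g_1=0$ therefore determines $g$, continuously in $k$ and $\ell$. The remaining test function $\tilde g=\chi_1$ gives

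$$d_1=\zeta_1(k,\ell)\,p_1+\zeta_2(k,\ell)\,p_2, \tag{17}$$

with real continuous coefficients. We need to know that these coefficients do not keep changing sign as the bend grows.

*After shrinking $J$ and choosing $\ell_0$ large, each $\zeta_l$ vanishes either identically or nowhere on $J\times[\ell_0,\infty)$.*

To prove this, allow $\ell$ to be complex. The difference between $B$ and its value at $\ell=\infty$ has norm $O(e^{-2\beta_3\operatorname{Re}\ell})$. The modes with $l>L$ contribute $O(e^{-2\beta_{L+1}\operatorname{Re}\ell})$ to this difference, and $\beta_l\to\infty$ uniformly on $J$.

By a Neumann series, either coefficient $\zeta$ is bounded and analytic in a half-plane $\operatorname{Re}\ell\ge\ell_0$. Expanding each $\tanh$ in powers of $e^{-2\beta_l\ell}$ gives, for every $R$, a finite expansion

$$\zeta(k,\ell)=\sum_i b_i(k)\,e^{-\lambda_i(k)\ell}+O(e^{-R\operatorname{Re}\ell}) \tag{18}$$

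uniformly on $J$. The $b_i$ are continuous, and the $\lambda_i$ are nonnegative integer combinations of the $2\beta_l$.

Suppose $\zeta$ is not identically zero. Then $\zeta(k,\cdot)\not\equiv0$ for all $k$ in some open interval. Consider the differences $\lambda_i-\lambda_{i'}$ and all finite sums of the $b_i$. There are countably many of these functions, and the boundary of the zero set of each is nowhere dense. By Baire's theorem, the interval contains a point $k_0$ such that each function is either nonzero at $k_0$ or zero in a neighborhood of $k_0$.

Group the terms of eq. (18) that have equal exponents at $k_0$. If every grouped coefficient vanished there, $\zeta(k_0,\ell)e^{R(\ell-\ell_0)}$ would be bounded in the half-plane for every $R$. The Phragmén–Lindelöf principle would bound it by $\sup|\zeta|$. Letting $R\to\infty$ would then force $\zeta(k_0,\cdot)\equiv0$.

Some group therefore has a nonzero coefficient. Choose the one with the smallest exponent. The finitely many groups with smaller exponents vanish identically near $k_0$. The chosen group thus dominates eq. (18) for large real $\ell$, uniformly near $k_0$, and $\zeta$ has no zeros there. Applying this argument to $\zeta_1$ and then to $\zeta_2$ proves the assertion.

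## IV. Results and Discussion

### A. Number and energies of the bound states

We first prove eq. (1). Cut the $i$th hump into $\lceil\theta_i/\pi\rceil$ pieces of angle at most $\pi$. Each piece is again a hump. By §II.B, one linear condition on $f$ makes $P$, and hence $Q$, nonnegative on that piece. Thus $Q\ge0$ on a subspace of codimension at most $\sum\lceil\theta_i/\pi\rceil$, which is eq. (1).

For eq. (2), treat even and odd functions separately on $s>0$. The same argument allows at most $\lceil\theta/2\pi\rceil$ even states.

Odd functions vanish at $s=0$. On the initial piece, of angle at most $\pi$, eq. (5) gives

$$Q\ge\int_0^1dy\int d\varphi\ \frac ch\left(\psi_\varphi^2-\frac14\psi^2\right).$$

At fixed $y$ the weight $c/h$ is an increasing function of $c$, so it is nonincreasing in $\varphi$. Equation (10) with $\omega=\frac12$ shows that this piece is nonnegative without any condition. There are therefore at most $\lceil\theta/2\pi\rceil-1$ odd states, which proves eq. (2).

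To show that the bounds are attained, we use the thin tube form

$$P_0[f]=\int\left(f'^2-\tfrac14c^2f^2\right)ds .$$

Replacing $c(s)$ by $\varepsilon c(\varepsilon s)$ preserves all angles. Insert $f(\varepsilon s)$ and $b=\varepsilon(\tilde cf)(\varepsilon s)$ in eq. (6), where $\tilde c$ is a smooth $L^2$ approximation to $c$. As $\varepsilon\to0$,

$$Q/\varepsilon\to P_0[f]+\frac14\int(c-\tilde c)^2f^2\,ds .$$

It therefore suffices to construct profiles for which $P_0$ has the required index.

Start with a circular arc of any angle $\theta_0>0$. It has one compactly supported trial function with $P_0<0$. Suppose we have built a descending staircase of arcs ending at $s=0$, with negative trial functions of disjoint supports contained in $s<a$, where $a\ge0$. Append an arc of small curvature $t$ and angle $\theta'>\pi$. This can only lower $P_0$ on the earlier functions.

Define a new function to be zero for $s<a$, and $\sin\frac t2(s-a)$ for $a<s<a+\pi/t$. Continue it by the constant 1, and cut it off slowly beyond the arc. The sine portion contributes zero to $P_0$. The constant portion contributes

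$$-\frac{t^2}{4}\left(\frac{\theta'-\pi}{t}-a\right),$$

which is negative for small $t$. The cutoff costs arbitrarily little.

We obtain $n$ states with total angle $\theta_0+(n-1)\theta'$, and this can be any number greater than $(n-1)\pi$. Placing such humps far apart attains eq. (1). Appending arcs on both sides gives a symmetric hump with $2n-1$ states at any angle greater than $2(n-1)\pi$, which attains eq. (2).

The comparison (7) also controls the energies $E_j$. Let $e_j$ be the negative eigenvalues of $P$, and let $I=\sup_sI_1$. The Schwarz inequality gives $f^2\le I\int h\psi^2dy$, so the min-max principle yields $\pi^2-E_j\le I|e_j|$.

Hundertmark, Lieb and Thomas proved that $\sum|e_j|^{1/2}\le\frac12\int V$ for $-d^2/ds^2-V$ with $V\ge0$ [15]. Hence

$$\sum_j\sqrt{\pi^2-E_j}\ \le\ \frac{\sqrt I}{8}\int\frac{c^2\,ds}{1-\frac3{16}c^2},\qquad I\le1+\tfrac1{16}\sup c^2. \tag{19}$$

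The last estimate holds because $I_1$ is convex in $c^2$ and equals $\int_0^1y^{-1}\sin^2\pi y\,dy=1.218\ldots$ at $c=2$. Inequalities of this type for deformed straight tubes were obtained in Ref. [16].

For circular bends the count can be made nearly exact. Define

$$\cos\alpha=\frac{I_{3/2}}{\sqrt{I_1I_2}},\qquad \delta=4\arctan\left[\tan\alpha\,\coth\left(\tfrac\pi2\cot\alpha\right)\right]<2\pi .$$

*For every $0<c\le2$ and every $\theta>0$,*

$$\left\lceil\frac{\theta-\delta}{2\pi}\right\rceil\le N\le\left\lceil\frac{\theta}{2\pi}\right\rceil. \tag{20}$$

*In particular, the angle at which the $n$th state first appears satisfies*

$$2\pi(n-1)\le\bar\theta_n\le2\pi(n-1)+\delta .$$

Expanding the $I_p$ gives $\delta=(\frac13-\frac2{\pi^2})^{1/2}c+O(c^3)\approx0.36\,c$. This proves the limit found in Ref. [3], extends it to every $n$, and bounds the error uniformly in $n$. At $c=2$ the $I_p$ are tabulated cosine, sine and Fresnel integrals, and $\delta\approx1.55$.

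To derive eq. (20), work in $L^2(dy/h)$. Let $Y$ be the projection of $\chi_1$ on $h^{-1/2}\chi_1$, and put $Z=\chi_1-Y$. Then $\|Z\|=\|Y\|\tan\alpha$. By eq. (5), $Y$ is an eigenvector of $A_c$ with eigenvalue $-c^2/4$. By eq. (9), $A_c$ has index at most one, so it is nonnegative on the orthogonal complement of $Y$.

The leads and the components orthogonal to $Y$ thus contribute nonnegatively to $Q$. What remains is proportional to $\int_{-\ell}^\ell(a'^2-\frac14c^2a^2)\,ds$ with free ends. Its index is $\lceil\theta/2\pi\rceil$, which gives the upper bound.

For the lower bound we may assume $\theta\ge2\pi$, since $N\ge1$. In the bend take $\psi=a(s)Y+b(s)Z$, with $a=b$ at both ends. In each lead continue it as a slowly decaying multiple of $\chi_1$, at arbitrarily small cost. Since $A_c[\chi_1]=0$, we have $A_c[Z]=\frac14c^2\|Y\|^2$. The bend therefore contributes

$$\|Y\|^2\int_{-\ell}^{\ell}\left(a'^2-\frac{c^2}4a^2+b'^2\tan^2\alpha+\frac{c^2}4b^2\right)ds .$$

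Minimize over $b$ with its end values fixed. The even and odd parts of the minimizer are a $\cosh$ and a $\sinh$ of $\frac12cs\cot\alpha$, and $\frac12c\ell\ge\frac\pi2$. The minimum of the terms in $b$ is therefore at most

$$\frac c2\tan\frac\delta4\,\big[a(\ell)^2+a(-\ell)^2\big].$$

The resulting Robin problem for $a$ has one negative eigenvalue for each integer $j\ge0$ with $j\pi+\delta/2<\theta/2$. This completes the proof of eq. (20).

### B. Scattering results

We turn to the second threshold of a circular bend, beginning with fixed $\theta$ and small $c$. For each integer $0\le j<\theta/2\pi$, let $\tau_j\in(0,\pi/2)$ be the unique zero of

$$\eta(\tau)=\frac\theta4\cos\tau-\tau-\frac{j\pi}2 .$$

Define

$$\mathcal E_j=4\pi^2-\frac{c^2}4\sin^2\tau_j,\qquad X_j=\frac{\sqrt3\,\pi\theta}{2c}-\frac{j\pi}2 .$$

Three statements hold as $c\to0$, with constants that depend on $\theta$.

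*(a) There is a resonance, meaning a purely outgoing solution, of parity $(-1)^j$ at $k^2=\mathcal E_j+O(c^3)$. Its width $\Gamma_j=-2\operatorname{Im}k^2$ is*

$$\Gamma_j=\frac{128\sqrt3}{81\pi^3}\ \frac{\sin\tau_j\cos^2\tau_j}{1+\frac\theta4\sin\tau_j}\ c^3\sin^2X_j+O(c^4). \tag{21}$$

*(b) At some real energy $\mathcal E_j+O(c^3)$, either the transmission amplitude $\mathcal T_{11}$ is exactly zero or there is an embedded state. There is a constant $C$ such that the first alternative holds whenever $|\sin X_j|>Cc$.*

*(c) For every large integer $m\equiv j\pmod2$, there is a curvature*

$$c=\frac{\sqrt3\,\theta}{m}+O(m^{-3}) \tag{22}$$

*at which an embedded state exists, with energy $\mathcal E_j+O(c^3)$.*

Statement (c) applies to every angle, including an ordinary planar right-angle bend.

To prove these statements, set $\gamma_2=\frac c2\sin\tau$, with $\tau$ in a small fixed complex disk about $\tau_j$. Equation (12) and the formula for $\partial q_2^2/\partial k^2$ give $q_2=\frac c2\cos\tau+O(c^2)$. Both $q_1$ and $k_1$ equal $\sqrt3\pi+O(c^2)$. With $\sigma=j$ we thus have

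$$x_1=X_j+O(c),\qquad x_2=\eta+\tau+O(c).$$

Substituting eq. (16) in eq. (15) leaves two linear equations for $(g_1,d_1,g_2)$:

$$q_1(g_1+\epsilon g_2)\sin x_1+d_1\cos x_1=O(c^2), \tag{23}$$

$$g_2\sin\eta-\frac{2\epsilon}{c}\,d_1\cos(\eta+\tau)=O(c). \tag{24}$$

The right sides are linear in the three unknowns, with the properties listed in §II.D. For the opposite parity, subtract $\pi/2$ from $x_1$ and from $\eta$. Let $G$ and $F$ be the exact coefficients of $g_2$ in eqs. (23) and (24):

$$G=\epsilon q_1\,[\sin X_j+O(c)],\qquad F=\sin\eta+O(c).$$

Both are analytic in $\tau$ and real for real $\tau$.

For (a), impose the outgoing condition $d_1=ik_1g_1$ and set $g_2=1$. Equation (23) gives $g_1=O(c)$ and

$$d_1=-\epsilon q_1e^{iX_j}\sin X_j+O(c^2).$$

Equation (24) becomes

$$F(\tau)+\frac{2\epsilon^2q_1}{c}\cos(\eta+\tau)\,e^{iX_j}\sin X_j+O(c^2)=0 .$$

By Rouché's theorem there is exactly one root in the disk, at $\tau_j+O(c)$. There $F'=-(1+\frac\theta4\sin\tau_j)+O(c)$. Since $F$ is real on the real axis, taking imaginary parts gives

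$$\operatorname{Im}\tau=\frac{2\epsilon^2q_1\cos\tau_j\,\sin^2X_j}{c\,(1+\frac\theta4\sin\tau_j)}+O(c^2).$$

Inserting this in $k^2=4\pi^2-\frac14c^2\sin^2\tau$ yields eq. (21).

For (c), observe that an embedded state of parity $(-1)^j$ exists precisely when $F=G=0$ at real $\tau$. The equation $F=0$ has a unique root $\tau_j+O(c)$, which is real and continuous in $c$. Along this root, $G$ changes sign each time $X_j$ passes through an $O(c)$ neighborhood of a multiple of $\pi$. The intermediate value theorem gives eq. (22).

For (b), take $\tau$ real. For each parity, form the cross product of the coefficient vectors of eqs. (23) and (24). This vector solves both equations. For parity $(-1)^j$, its $(g_1,d_1)$ components are

$$(\cos x_1,\ -q_1\sin x_1)\sin\eta+O(c).$$

The determinant of these two-component vectors for the two parities is

$$D(\tau)=-q_1\sin\eta\cos\eta+O(c).$$

It is real and continuous, so it vanishes at some $\tau_j+O(c)$. At that point there are three possibilities.

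1. One cross product is zero. That parity then has at least two independent solutions. Green's formula gives $g_1\tilde d_1-d_1\tilde g_1=0$ for any two of them, so a nonzero combination has $g_1=d_1=0$. This is an embedded state.
2. One cross product is nonzero but has $g_1=d_1=0$. It is itself an embedded state.
3. The two vectors $(g_1,d_1)$ are nonzero and parallel. A combination of the even and odd solutions then decays in the right lead and has a nonzero standing wave in the left lead. Hence $\mathcal T_{11}=0$.

If $|\sin X_j|>Cc$, then $G\ne0$, which excludes an embedded state of parity $(-1)^j$. The other parity is excluded because its coefficient of $g_2$ in eq. (24) is close to $-1$. This proves (b).

Embedded states also occur at large curvature. *For every $0<c<2$ there is a constant $C_c>0$ with the following property. For all large $\Theta$, there are at least $C_c\Theta^2$ pairs $(\theta,k)$, with $\theta\le\Theta$ and $\pi<k<2\pi$, at which the bend has an embedded state.*

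The mechanism is the cancellation of radiation from two modes, as described by Friedrich and Wintgen [17]. Tuning the length of a long section to trap a wave is also the method of Ref. [13].

The ratio $q_2/q_1$ is positive and analytic on $(k_*,2\pi)$, and it tends to zero at $k_*$. It is therefore strictly monotone on some compact interval $J$. Shrink $J$ and choose $\ell_0$ as in §III.B.

Set $(p_1,p_2)=(\zeta_2,-\zeta_1)$, or $(1,1)$ if both $\zeta_l$ vanish identically. By eq. (17), this gives a continuous family of nonzero solutions of eq. (13) with $g_1=d_1=0$. Neither $p_l$ changes sign. It remains to satisfy the two parity conditions

$$F_l\equiv p_l\cos x_l+q_la_l\sin x_l=0,\qquad x_l=q_l\ell .$$

The map $(k,\ell)\mapsto(x_1,x_2)$ takes $J\times[\ell_0,\Theta/2c]$ homeomorphically onto a truncated wedge. For large $\Theta$, this wedge contains at least $C_c\Theta^2$ disjoint squares

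$$2m_l\pi\le x_l\le(2m_l+1)\pi,\qquad l=1,2,$$

with integer $m_l$. On the side $x_l=2m_l\pi$ we have $F_l=p_l$, and on the opposite side $F_l=-p_l$.

The Poincaré–Miranda theorem states that two continuous functions on a square have a common zero if each has weakly opposite signs on its own pair of opposite sides. Every square therefore contains an embedded state, as claimed.

These results prove the effect reported in Ref. [5]. Equation (21) also shows that an abrupt change of curvature produces widths of order $c^3$, in contrast with the exponentially small widths of analytic bends [11].

Some questions remain open. Our embedded states at large curvature require long bends that pass over themselves, and our proof of the transmission zeros requires small curvature. We have not treated the higher thresholds, nor proved the monotonic increase of $\bar\theta_2$ with curvature seen in Ref. [3]. The bound state results, eqs. (1), (2), (19) and (20), hold over the whole range of curvature.
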